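\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{{\sc Claim}}[section]

\newcommand{\UD}{U\!D}
\newcommand{\BR}{B\!R}

\title[Strategic Simplicity and Local Dictatorship]{Strategic Simplicity and Local Dictatorship:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"orgers and Li showed that, on rich domains of utility functions and beliefs, the strategically simple mechanisms are exactly the local dictatorships. We give a short proof of their theorem in its full generality. The proof rests on an explicit utility function, an explicit belief, and one perturbation inequality. It needs no separation or minimax theorem, and no earlier result about dominance.
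\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A participant in a mechanism may have a good idea of what the others want, and little idea of what they think. A designer may therefore prefer rules under which the first kind of knowledge is all that one needs to choose well. B\"orgers and Li \cite{BorgersLi} call such mechanisms ``strategically simple.'' A take-it-or-leave-it offer is an example: the proposer has to estimate the responder's valuation, but can ignore the responder's beliefs. The main theorem of \cite{BorgersLi} says that, on rich domains, a mechanism is strategically simple precisely when it is a ``local dictatorship.'' This means that, once ordinal preferences are fixed and dominated strategies are deleted, the outcome is in the hands of a single agent.\medskip

The purpose of this note is to prove that theorem briefly and from the definitions. The difficult direction is the necessity of local dictatorship. The original argument contains two long constructions. One assembles a suitable utility function from four earlier results on dominance and convexity. The other links two strategies by a recursively defined chain of strategies and beliefs. We keep the outline of that argument, but need neither construction.\medskip

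The first is replaced by a formula. Let an agent's loss be multiplied by a large number $K$ at every step down her ranking. Given an undominated strategy, let her believe each contingency to be likely in inverse proportion to the loss that the strategy brings in it. Comparing two sums then shows that the strategy is optimal. The second is replaced by an inequality. Consider two strategy profiles of the other agents that are undominated for the same utility functions. In a strategically simple mechanism, all strategies that are optimal against a given full support belief gain equally from a switch between these profiles. This common gain is locally constant in the belief, and hence constant. Together, the two observations yield an equation between sums of two powers of $K$, from which the local dictator can be read off.\medskip

Section \ref{sec:definitions} recalls the model, and Section \ref{sec:example} shows the two observations at work in a small mechanism. The theorem is stated in Section \ref{sec:characterization}. Section \ref{sec:literature} explains what the proof owes to earlier work, and Section \ref{sec:discussion} comments on its scope. The entire proof is in Appendix \ref{app:proof}.

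\section{Definitions}\label{sec:definitions}

The model is that of \cite{BorgersLi}. Let $I=\{1,\ldots,n\}$ be the set of agents and $A$ the finite set of outcomes. A mechanism is a map $g:S\to A$, where $S=\prod_{i\in I}S_i$ is a product of finite strategy sets. The subscript $-i$ indicates a profile, or a product of sets, over the agents other than $i$. We write $\Delta(X)$ for the set of Borel probability measures on $X$.\medskip

Let $\mathcal U$ consist of the one-to-one functions $A\to\mathbb R$ with minimum $0$ and maximum $1$. Agent $i$'s von Neumann-Morgenstern utility function lies in a non-empty Borel set $\mathbf U_i\subseteq\mathcal U$. Given $u_i\in\mathbf U_i$, let $\UD_i(u_i)$ be the set of her strategies that no pure or mixed strategy weakly dominates. A standing assumption of \cite{BorgersLi} is that each strategy is undominated for some utility function:
\begin{equation}\label{eq:standing}
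S_i=\bigcup_{u_i\in\mathbf U_i}\UD_i(u_i)\quad\text{for all } i\in I.
\end{equation}
That paper also excludes duplicate strategies, which we shall not need to do.\medskip

Agent $i$'s ``utility beliefs'' are the elements of a non-empty set $\mathbf M_i\subseteq\Delta(\mathbf U_{-i})$. Her ``strategic beliefs'' are the elements of $\Delta(S_{-i})$.

\begin{definition}
A strategic belief $p$ is ``compatible'' with a utility belief $\mu_i$ if $p$ and $\mu_i$ are the marginals of a probability measure on $S_{-i}\times\mathbf U_{-i}$ that is concentrated on the pairs $(s_{-i},u_{-i})$ with $s_{-i}\in\UD_{-i}(u_{-i})$.
\end{definition}

Given $u_i$, we call a strategy ``optimal against $p$'' if it maximizes expected utility under $p$ among all strategies in $S_i$. The strategies in $\UD_i(u_i)$ that are optimal against $p$ form the set $\BR_i(u_i,p)$.

\begin{definition}
A mechanism is ``strategically simple'' if, whenever $i\in I$, $u_i\in\mathbf U_i$, and $\mu_i\in\mathbf M_i$, there is a strategy that belongs to $\BR_i(u_i,p)$ for all $p$ compatible with $\mu_i$.
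\end{definition}

\section{An Example}\label{sec:example}

In Figure \ref{fig:example}, agent 1 picks a row and agent 2 a column. Both rank $a$ first, $b$ second, and $c$ last. No strategy is dominated by a pure strategy, and neither agent determines the outcome alone. We use the method of the proof to see that the mechanism is not strategically simple.

\begin{figure}[h]
\centering
\begin{tabular}{|c|c|c|}\hline
 & Left & Right\\ \hline
Top & $a$ & $c$\\ \hline
Middle & $b$ & $b$\\ \hline
Bottom & $c$ & $a$\\ \hline
\end{tabular}
\caption{A mechanism without a local dictator}\label{fig:example}
\end{figure}

If $u_1(b)<1/2$, then Middle is dominated by a mixture of the other rows. So let agent 1 be very risk averse, with losses $1$, $10$, and $100$ from $a$, $b$, and $c$. Each row is now optimal against the belief that is inversely proportional to its own losses. For Middle this belief is $(1/2,1/2)$, and the expected losses of the three rows are $50.5$, $10$, and $50.5$. For Top it is $(100/101,1/101)$, and they are about $2$, $10$, and $99$.\medskip

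A switch from Left to Right changes the losses of the three rows by $99$, $0$, and $-99$. Since these numbers differ and every row is sometimes optimal, two rows with different numbers must be optimal at the same belief. Indeed, Top and Middle tie when Right has probability $1/11$. Just below this probability only Top is optimal, and just above it only Middle is. Both columns are undominated for agent 2, so no information about her utility function tells agent 1 on which side he is.

\section{Characterization}\label{sec:characterization}

Let $\mathcal R$ be the set of linear orders on $A$, and let $\mathcal U(R_i)$ be the set of functions in $\mathcal U$ that represent the order $R_i$. Let $\UD_i(R_i)$ be the set of agent $i$'s strategies that no \emph{pure} strategy weakly dominates when she ranks outcomes by $R_i$. Note that $\UD_i(u_i)\subseteq\UD_i(R_i)$ if $u_i$ represents $R_i$.

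\begin{definition}
Agent $i$ is a ``local dictator'' at $R=(R_1,\ldots,R_n)$ if, for each $s_i\in\UD_i(R_i)$, the outcome $g(s_i,s_{-i})$ is the same for all $s_{-i}\in\UD_{-i}(R_{-i})$.
\end{definition}

\begin{theorem}[B\"orgers and Li {\cite[Theorem 1]{BorgersLi}}]\label{thm:main}
For each $i\in I$, let $\mathcal R_i\subseteq\mathcal R$ be non-empty, let $\mathbf U_i=\bigcup_{R_i\in\mathcal R_i}\mathcal U(R_i)$, and let $\mathbf M_i=\Delta(\mathbf U_{-i})$. A mechanism is strategically simple if and only if it has a local dictator at every $R\in\prod_{i\in I}\mathcal R_i$.
\end{theorem}

The dictator may vary with $R$. The condition is sufficient because, at each $R$, an agent's choice among her undominated strategies either settles the outcome or does not affect it. In neither case does her comparison of two such strategies depend on which undominated strategies the others use. The two observations behind necessity are Claims \ref{cl:belief} and \ref{cl:gain} in the appendix.

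\section{Related Literature}\label{sec:literature}

The only earlier proof of Theorem \ref{thm:main} that we know of is B\"orgers and Li's own.\footnote{Our comparison and the claim numbers refer to Appendix A of the December 2018 version of \cite{BorgersLi}. For an informal account of the theorem, and of other notions of simplicity, see the survey by S.~Li \cite{Li2024}.} We have taken from it the idea of the sufficiency argument and the plan of the necessity argument. That plan is to choose very risk averse utility functions with distinct utility differences, to obtain an equality of differences by shifting a small probability, to carry this equality from one belief to another, and to find the dictator by changing one agent's strategy at a time. The simplification lies in how these steps are carried out.\medskip

B\"orgers and Li compare only strategies that are best responses to \emph{all} beliefs compatible with some utility belief, and they connect such strategies by a chain (their Claims A.1 and A.2). To bring every undominated strategy within reach of this comparison, they make it a \emph{unique} best response under one common utility function (their Claim A.3). For this they combine a lemma of B\"orgers \cite{Borgers1993}, an argument of Weinstein \cite{Weinstein2016}, a lemma of Pearce \cite{Pearce1984}, and a theorem on extreme points of polyhedra \cite{BertsimasTsitsiklis1997} with a recursive construction and a perturbation of the utility function. Our Claim \ref{cl:gain} compares all strategies that are optimal against a single strategic belief, so that neither uniqueness nor a chain is required. Our utility function is given in closed form and needs no perturbation.\medskip

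The fact behind our Claim \ref{cl:belief} is not new. B\"orgers \cite{Borgers1993} proved that a strategy which no pure strategy weakly dominates is optimal for some full support belief and some utility function representing the given ranking. Weinstein \cite{Weinstein2016} characterized the rationalizable strategies in the limit of extreme risk aversion, and our exponential losses are in the spirit of that limit. Curello, Sinander, and Whitmeyer \cite{CSW} identify all payoff transformations, within a broad class, that always enlarge undominated sets. The explicit belief in Claim \ref{cl:belief} lets us verify what we need without appeal to any of these results.

\section{Discussion}\label{sec:discussion}

The proof shows how much richness is used. The assumption on $\mathbf U_i$ serves only to put one particular utility function for each $R_i\in\mathcal R_i$ into the domain. Theorem \ref{thm:main} therefore remains true for every smaller domain of utility functions that retains these finitely many functions. The risk aversion that they express depends on the size of the mechanism, so this does not cover the quasi-linear domain. Nor does the proof cover agents who regard the others' utility functions as independent, because the utility beliefs in Claim \ref{cl:gain} need not be product measures. B\"orgers and Li leave both of these cases open, and so do we.

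\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:proof}

When an agent $i$ and a utility function $u_i$ are given, we use $x,y,z$ for elements of $S_i$ and $t,t'$ for elements of $S_{-i}$, and we write
\[
v(x,t)=u_i(g(x,t)),\qquad v(x,p)=\sum_{t\in S_{-i}}p(t)\,v(x,t).
\]

\noindent{\sc Sufficiency:} Assume that there is a local dictator at every profile. Fix $i$, $u_i$, and $\mu_i$, let $u_i$ represent $R_i$, and let $x,y\in\UD_i(u_i)\subseteq\UD_i(R_i)$. For each $R_{-i}\in\mathcal R_{-i}$, the difference $v(x,t)-v(y,t)$ has a single value $c(R_{-i})$ for all $t\in\UD_{-i}(R_{-i})$. Indeed, if $i$ is a local dictator at $(R_i,R_{-i})$, neither term depends on $t$, and if another agent is, the two terms are equal. Since $\UD_{-i}(u_{-i})\subseteq\UD_{-i}(R_{-i})$ when $u_{-i}$ represents $R_{-i}$, every $p$ compatible with $\mu_i$ satisfies
\[
v(x,p)-v(y,p)=\sum_{R_{-i}\in\mathcal R_{-i}}c(R_{-i})\,\mu_i\bigl(\{u_{-i}: u_{-i}\text{ represents }R_{-i}\}\bigr).
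\]
Thus all compatible beliefs rank the strategies in $\UD_i(u_i)$ in the same way.\medskip

A top-ranked strategy lies in $\BR_i(u_i,p)$ for every compatible $p$, provided that $\UD_i(u_i)$ contains some strategy that is optimal against $p$. To see that it does, choose among the optimal strategies one that maximizes $\sum_t v(\cdot,t)$. A mixture that weakly dominated it would also be optimal, and so would mix only optimal strategies. Yet it would have a larger sum, which is impossible.\bigskip

\noindent{\sc Necessity:} Assume that the mechanism is strategically simple. Fix $R\in\prod_i\mathcal R_i$ and an integer $K\geq|S|+2$. For each agent $i$, put $D_i=\UD_i(R_i)$ and define the ``loss''
\[
\ell_i(a)=K^{r_i(a)},
\]
where $r_i(a)$ is the number of outcomes that $R_i$ ranks strictly above $a$. Let $u_i^*$ be the positive affine transformation of $-\ell_i$ that lies in $\mathcal U$. It represents $R_i$, so $u_i^*\in\mathbf U_i$.

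\begin{claim}\label{cl:belief}
Given $u_i^*$, every $x\in D_i$ is optimal against some strategic belief with full support. Consequently, $D_i\subseteq\UD_i(u_i^*)$.
\end{claim}

\begin{proof}
Let $p(t)=\lambda/\ell_i(g(x,t))$, where $\lambda>0$ makes the probabilities add up to one. The expected loss of a strategy $y$ is
\[
\lambda\sum_{t\in S_{-i}}\frac{\ell_i(g(y,t))}{\ell_i(g(x,t))}.
\]
If $y$ always gives the same outcome as $x$, the sum is $|S_{-i}|$. Otherwise, since $y$ does not weakly dominate $x$, it gives a strictly worse outcome at some $t$, and that term alone is at least $K>|S_{-i}|$. So $x$ is optimal against $p$. No mixture can weakly dominate $x$, because it would do strictly better against $p$.
\end{proof}

\begin{claim}\label{cl:gain}
Let $u_i\in\mathbf U_i$, $u_{-i}\in\mathbf U_{-i}$, and $t,t'\in\UD_{-i}(u_{-i})$. Then
\[
d(x)=v(x,t)-v(x,t')
\]
has the same value for all strategies $x$ that are optimal against some strategic belief with full support.
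\end{claim}

\begin{proof}
By \eqref{eq:standing}, there is a map $\tau:S_{-i}\to\mathbf U_{-i}$ with $s_{-i}\in\UD_{-i}(\tau(s_{-i}))$ for all $s_{-i}$, and we may take $\tau(t)=\tau(t')=u_{-i}$. Every strategic belief is compatible with its image under $\tau$, as the joint distribution of $(s_{-i},\tau(s_{-i}))$ shows.\medskip

Let $p$ have full support, and let $\delta_t$ be the point mass at $t$. For small $\varepsilon>0$, the two vectors $p^{\pm}=p\pm\varepsilon(\delta_t-\delta_{t'})$ are strategic beliefs with the same image under $\tau$. By strategic simplicity, some strategy $z$ is optimal against both. If $x$ is optimal against $p$, then $v(z,p)\leq v(x,p)$, and so, for both signs,
\[
0\;\leq\; v(z,p^{\pm})-v(x,p^{\pm})\;\leq\;\pm\varepsilon\,\bigl(d(z)-d(x)\bigr).
\]
Hence $d(x)=d(z)$. All strategies that are optimal against $p$ thus share one value of $d$, which we call $\sigma(p)$.\medskip

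Since $S_i$ is finite, every strategy that is optimal against a belief close enough to $p$ is also optimal against $p$. So $\sigma$ is locally constant on the convex set of full support beliefs, and is therefore constant.
\end{proof}

\noindent{\sc End of the Proof:} Let $i\in I$, $x,y\in D_i$, and $t,t'\in D_{-i}$. Claim \ref{cl:belief} shows that $t,t'\in\UD_{-i}(u_{-i}^*)$, and that, given $u_i^*$, each of $x$ and $y$ is optimal against some full support belief. Claim \ref{cl:gain} then gives $d(x)=d(y)$, that is,
\[
\ell_i(g(x,t))+\ell_i(g(y,t'))=\ell_i(g(y,t))+\ell_i(g(x,t')).
\]
As $K\geq3$, the base $K$ expansion of a sum of two powers of $K$ reveals both powers. The first term on the left therefore equals one of the terms on the right. Since $\ell_i$ is one-to-one,
\begin{equation}\label{eq:either}
g(x,t)=g(y,t)\quad\text{or}\quad g(x,t)=g(x,t').
\end{equation}

If $g$ is constant on $\prod_i D_i$, every agent is a local dictator at $R$. If not, pass between two profiles in this set that have different outcomes, changing one coordinate at a time. Some step changes the outcome, so there are $i$ and $t\in D_{-i}$ such that $g(\cdot,t)$ is not constant on $D_i$. For any $x\in D_i$ we can then choose $y\in D_i$ with $g(y,t)\neq g(x,t)$, and \eqref{eq:either} gives $g(x,t')=g(x,t)$ for all $t'\in D_{-i}$. Thus $i$ is a local dictator at $R$. \qed

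\end{document}
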